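\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Haus}{\mathcal H}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Superlinear Lane--Emden ground states]{Brunn--Minkowski inequalities for\\ superlinear Lane--Emden ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_q(\Omega)$ be the least Dirichlet integral of an $L^q$-normalized function vanishing on $\partial\Omega$. For $q\leq2$ it is known to satisfy a Brunn--Minkowski inequality. We prove this inequality, and its logarithmic strengthening, for origin-symmetric convex sets and every subcritical integer $q>2$. This covers $-\Delta u=u^2,u^3,u^4$ in three dimensions. The proof expresses $\lambda_q$ through Brownian integrals over random $q$-regular graphs. We also show that, among all bounded Lipschitz sets of given volume, only balls minimize the $L^2$-norm of the normal derivative of the ground state. This holds for the same exponents and, in the plane, for every real $q>2$.
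\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the dependence of
\begin{equation}\label{eq:def}
\lambda_q(\Omega):=\inf_{u\in H^1_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|_{L^2(\Omega)}^2}{\|u\|_{L^q(\Omega)}^2}
\end{equation}
on the non-empty, bounded open set $\Omega\subset\R^d$, $d\geq2$. The exponent lies in the superlinear, subcritical range $2<q<2^*$, where $2^*=2d/(d-2)$ for $d\geq3$ and $2^*=\infty$ for $d=2$. We write $u_{q,\Omega}$ for any non-negative, $L^q$-normalized minimizer and call it a ground state. It solves the Lane--Emden equation $-\Delta u=\lambda_q(\Omega)u^{q-1}$ and need not be unique. With $\alpha_q:=(2+d(2/q-1))^{-1}>0$ one has $\lambda_q(s\Omega)=s^{-1/\alpha_q}\lambda_q(\Omega)$.

For $1\leq q\leq2$ the functional $\lambda_q^{-\alpha_q}$ is concave under Minkowski addition, by theorems of Brascamp--Lieb~\cite{BL}, Borell~\cite{Bo} and Colesanti~\cite{Co}. Frank and Larson~\cite{FL} derived from this a sharp lower bound for the normal derivative of $u_{q,\Omega}$ on Lipschitz sets. The proofs of concavity break down for $q>2$, where the equation has no comparison principle. Interpolating two ground states still produces a subsolution, but one now needs an upper bound on its $L^q$-norm, and the Pr\'ekopa--Leindler inequality gives a lower bound.

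Our main result passes the threshold $q=2$. Call a set \emph{symmetric convex} if it is non-empty, bounded, open, convex and invariant under $x\mapsto-x$. For two such sets, with support functions $h_{\Omega_0},h_{\Omega_1}$, and $0<t<1$, put
\[
\Omega_0^{1-t}\Omega_1^t:=\bigl\{x\in\R^d:\ x\cdot\theta<h_{\Omega_0}(\theta)^{1-t}h_{\Omega_1}(\theta)^t\ \text{for all }\theta\in\Sph^{d-1}\bigr\}.
\]
This set is contained in $(1-t)\Omega_0+t\Omega_1$.

\begin{theorem}\label{thm:main}
Let $2<q<2^*$ be an integer, let $\Omega_0,\Omega_1\subset\R^d$ be symmetric convex, and let $0<t<1$. Then
\begin{equation}\label{eq:logBM}
\lambda_q(\Omega_0^{1-t}\Omega_1^t)\leq\lambda_q(\Omega_0)^{1-t}\lambda_q(\Omega_1)^t .
\end{equation}
Consequently,
\begin{equation}\label{eq:BM}
\lambda_q((1-t)\Omega_0+t\Omega_1)^{-\alpha_q}\geq(1-t)\lambda_q(\Omega_0)^{-\alpha_q}+t\lambda_q(\Omega_1)^{-\alpha_q},
\end{equation}
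with equality in \eqref{eq:BM} if and only if $\Omega_1$ is a dilate of $\Omega_0$.
\end{theorem}

Differentiation gives a sharp bound for the derivative of $u_{q,\Omega}$ along the outer unit normal $\nu$.

\begin{corollary}\label{cor:convex}
Let $2<q<2^*$ be an integer and let $\Omega,K\subset\R^d$ be symmetric convex. Then every ground state satisfies
\begin{equation}\label{eq:Mink}
\int_{\partial\Omega}\Bigl(\frac{\partial u_{q,\Omega}}{\partial\nu}\Bigr)^2h_K(\nu)\,d\Haus^{d-1}\geq\frac{\lambda_q(\Omega)^{1+\alpha_q}}{\alpha_q\,\lambda_q(K)^{\alpha_q}},
\end{equation}
with equality if and only if $K$ is a dilate of $\Omega$.
\end{corollary}

When $K$ is the unit ball $B$, this is the inequality of \cite[Theorem~1.1]{FL} for superlinear exponents. The corollary also gives uniqueness in the associated even Minkowski problem. Suppose that the Gauss map sends $(\partial_\nu u_{q,\Omega})^2\,d\Haus^{d-1}$ to the same measure for two symmetric convex sets. Applying \eqref{eq:Mink} in both directions, together with \eqref{eq:Poh} below, shows that the sets have the same $\lambda_q$ and that equality holds. Hence they coincide.

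The remaining results need neither convexity nor symmetry. Let $\Omega^*=r(\Omega)B$ be the ball with $|\Omega^*|=|\Omega|$.

\begin{theorem}\label{thm:open}
Let $2<q<2^*$ be an integer and let $\Omega\subset\R^d$ be non-empty, bounded and open. Let $\Omega'$ be either $\Omega^*$ or the image of $\Omega$ under an orthogonal map. Then
\[
\lambda_q((1-t)\Omega+t\Omega')\leq\lambda_q(\Omega)\qquad\text{for all }0<t<1 .
\]
\end{theorem}

\begin{theorem}\label{thm:iso}
Let $2<q<2^*$, and assume that $q$ is an integer or that $d=2$. Let $\Omega\subset\R^d$ be a bounded open set with Lipschitz boundary. Then every ground state satisfies
\begin{equation}\label{eq:iso}
\int_{\partial\Omega}\Bigl(\frac{\partial u_{q,\Omega}}{\partial\nu}\Bigr)^2d\Haus^{d-1}\geq\frac{\lambda_q(\Omega)}{\alpha_q\,r(\Omega)}\geq\int_{\partial\Omega^*}\Bigl(\frac{\partial u_{q,\Omega^*}}{\partial\nu}\Bigr)^2d\Haus^{d-1}.
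\end{equation}
The two integrals are equal if and only if $\Omega$ is a ball.
\end{theorem}

For $q\leq2$ the inequality between the two integrals is \cite[Corollary~1.2]{FL}. In the plane we prove more: a version of the first inequality in \eqref{eq:iso} holds for every bounded non-negative solution of $-\Delta u=f(u)$, for any continuous $f\geq0$. See Proposition~\ref{prop:plane}.

We are not aware of an earlier Brunn--Minkowski inequality for $\lambda_q$ with $q>2$ and $d\geq3$. The logarithmic inequality for the volume was conjectured in~\cite{BLYZ} and proved in the recent preprint~\cite{OAI}. We use that theorem for Theorem~\ref{thm:main} and Corollary~\ref{cor:convex}, but not for Theorems~\ref{thm:open} and~\ref{thm:iso}. The closest result to ours is due to Liu, Lu and Sun~\cite{LLS}, who deduced \eqref{eq:logBM} from it in the linear cases $q=1,2$. For planar convex sets and $q>2$, uniqueness is known for ground states~\cite{Lin} and, very recently, for all positive solutions~\cite{BCDT,CLPZZ}. The paper~\cite{BCDT} also proves uniqueness in the smooth planar Minkowski problem, by two-dimensional methods.

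Our results fall short of the full extension of \cite{FL} to $2<q<2^*$. We do not prove \eqref{eq:BM} for arbitrary pairs of sets. Non-integer exponents are reached only in Theorem~\ref{thm:iso} with $d=2$. The admissible integers are all $q\geq3$ for $d=2$, $q=3,4,5$ for $d=3$, and $q=3$ for $d=4,5$. There are none for $d\geq6$.

\subsection{Outline of proof}

We never interpolate between ground states. Instead we use that $\lambda_q(\Omega)^{-1}$ is the norm of the Green operator from $L^{q'}$ to $L^q$, where $q'=q/(q-1)$. Attach a point of $\Omega$ to each vertex of a $q$-regular bipartite graph and a Green function to each edge, and integrate over the points. Section~\ref{sec:graphs} shows that the average of these integrals over all graphs with $M$ edges grows like $\lambda_q(\Omega)^{-M}$. It also shows that a multiplicative inequality which holds for every graph passes to the norms.

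For finite matrices, the relation between random regular bipartite graphs and operator norms is due to Galanis, \v Stefankovi\v c and Vigoda~\cite{GSV}, who also combined it with the multiplicativity of the norms. In physics, a link between large Feynman graphs and solutions of the field equation goes back to Lipatov~\cite{Lip}.

In Section~\ref{sec:BM} we write each Green function as an integral over Brownian bridges. The integral attached to a fixed graph then involves only Gaussian weights and the constraint of staying in $\Omega$, and inequalities for volumes apply to it. Section~\ref{sec:Had} contains a one-sided Hadamard formula which requires neither a $C^1$ boundary nor uniqueness of the ground state. Section~\ref{sec:proofs} deduces the bounds on the normal derivative. There, non-integer $q$ in the plane is treated by a separate argument, which averages Brock's continuous Steiner symmetrization~\cite{Br} over all directions.

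\section{Preliminaries}

\subsection{The minimization problem and the Green function}\label{sec:green}

Since $q<2^*$, ground states exist and are bounded. On a connected set they are positive. It follows that
\begin{equation}\label{eq:strict}
U\subset V\ \text{convex and}\ \lambda_q(U)=\lambda_q(V)\quad\Longrightarrow\quad U=V,
\end{equation}
because a ground state of $U$, extended by zero, is then a ground state of $V$.

For a measurable function $k\geq0$ on $\R^m\times\R^m$ let
\[
\|k\|:=\sup\Bigl\{\iint f(x)k(x,y)g(y)\,dx\,dy:\ f,g\geq0,\ \|f\|_{L^{q'}}=\|g\|_{L^{q'}}=1\Bigr\}.
\]
This is the norm of the integral operator from $L^{q'}$ to $L^q$. The Green function $G_\Omega$ is the kernel of $\iota\iota^*$, where $\iota\colon H^1_0(\Omega)\to L^q$ is the embedding. Therefore
\begin{equation}\label{eq:dual}
\|G_\Omega\|=\lambda_q(\Omega)^{-1}.
\end{equation}

Let $p_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$ and let $\beta$ be a standard Brownian bridge in $\R^d$ on $[0,1]$. For a bounded set $A$ which is open or compact, define
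\[
p^A_s(x,y):=p_s(x-y)\,\mathbb P\bigl((1-\tau)x+\tau y+\sqrt{2s}\,\beta(\tau)\in A\ \text{for all }\tau\in[0,1]\bigr)
\]
and $G_A^\eps:=\int_\eps^{1/\eps}p^A_s\,ds$ for $0<\eps<1$. The function $G^\eps_A$ is bounded, has bounded support and increases with $A$. By Fatou's lemma it is lower semicontinuous if $A$ is open and upper semicontinuous if $A$ is compact.

If $A$ is open, then $p^A_s$ is the Dirichlet heat kernel. By \eqref{eq:dual} and monotone convergence,
\begin{equation}\label{eq:trunc}
\|G^\eps_A\|\uparrow\lambda_q(A)^{-1}\qquad\text{as }\eps\downarrow0 .
\end{equation}
If $A$ is compact, it suffices to test the path at dyadic times. Thus, as a decreasing limit along $J=2,4,8,\dots$,
\begin{equation}\label{eq:trotter}
p_s^A(z_0,z_J)=\lim_{J\to\infty}\int\prod_{i=0}^J\1_A(z_i)\prod_{i=1}^Jp_{s/J}(z_i-z_{i-1})\,dz_1\cdots dz_{J-1}.
\end{equation}

\subsection{The normal derivative}\label{sec:normal}

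Let $\Omega$ be bounded with Lipschitz boundary and let $u\in H_0^1(\Omega)$ satisfy $\Delta u\in L^\infty(\Omega)$. Then $u\in C^1(\Omega)\cap C(\overline\Omega)$ and $u=0$ on $\partial\Omega$. By results of Jerison--Kenig~\cite{JK} and Verchota~\cite{Ve}, the non-tangential maximal function of $\nabla u$ lies in $L^2(\partial\Omega)$, and at almost every boundary point $\nabla u$ has a non-tangential limit of the form $(\partial_\nu u)\nu$. The reduction to the harmonic case is given in \cite[Section~2.2]{FL} and uses only the boundedness of $\Delta u$.

These facts justify the Rellich--Pohozaev identity. If $-\Delta u=f(u)$ with $f$ continuous, and $F(s)=\int_0^sf$, then
\begin{equation}\label{eq:Poh}
\int_{\partial\Omega}(\partial_\nu u)^2\,x\cdot\nu\,d\Haus^{d-1}=2d\int_\Omega F(u)\,dx-(d-2)\int_\Omega|\nabla u|^2\,dx .
\end{equation}
For $u=u_{q,\Omega}$ the right side equals $\lambda_q(\Omega)/\alpha_q$.

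\subsection{Inequalities for volumes and integrals}

We use three known inequalities. Let $0<t<1$.

\emph{Pr\'ekopa--Leindler} (see \cite{BL}). If $f_0,f_1,f\geq0$ are measurable on $\R^n$ and $f((1-t)x+ty)\geq f_0(x)^{1-t}f_1(y)^t$ for all $x,y$, then $\int f\geq(\int f_0)^{1-t}(\int f_1)^t$.

\emph{Brascamp--Lieb--Luttinger}~\cite{BLL}. Let $f_b\geq0$ be finitely many integrable functions on $\R^d$ and let $c_{bi}\in\R$. Then $\int_{(\R^d)^N}\prod_bf_b(\sum_ic_{bi}z_i)\,dz$ does not decrease if every $f_b$ is replaced by its symmetric decreasing rearrangement.

\emph{Logarithmic Brunn--Minkowski}~\cite{OAI}. For every $n$ and all origin-symmetric convex bodies $P_0,P_1\subset\R^n$,
\begin{equation}\label{eq:vol}
|P_0^{1-t}P_1^t|\geq|P_0|^{1-t}|P_1|^t .
\end{equation}
Convex bodies are compact with non-empty interior, and for them $P_0^{1-t}P_1^t$ is defined with $\leq$ in place of $<$.

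\section{Operator norms and regular graphs}\label{sec:graphs}

In this section $q\geq2$ is an integer. A \emph{kernel} is a bounded measurable function $k\geq0$ on $\R^m\times\R^m$ with bounded support.

Given $n\geq1$, put $M=qn$ and $v(a)=\lceil a/q\rceil$ for $1\leq a\leq M$. A permutation $\pi\in S_M$ defines a $q$-regular bipartite multigraph, whose $a$-th edge joins the left vertex $v(a)$ to the right vertex $v(\pi(a))$. Set
\[
Z_\pi(k):=\int_{(\R^m)^n}\int_{(\R^m)^n}\prod_{a=1}^Mk\bigl(x_{v(a)},y_{v(\pi(a))}\bigr)\,dx\,dy,\qquad \mathcal Z_n(k):=\frac1{M!}\sum_{\pi\in S_M}Z_\pi(k).
\]

\begin{proposition}\label{prop:graph}
If the kernel $k$ is lower semicontinuous, then $\liminf_{n}\mathcal Z_n(k)^{1/M}\geq\|k\|$. If it is upper semicontinuous, then $\limsup_n\mathcal Z_n(k)^{1/M}\leq\|k\|$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Suppose that $k=\sum_{i,j}k_{ij}\1_{Q_i\times Q_j}\not\equiv0$, where the $Q_i$ are finitely many disjoint cubes of volume $w$. We show that $\mathcal Z_n(k)^{1/M}\to\|k\|$. This is the first moment computation of~\cite{GSV}, which we include for the reader's convenience.

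Fix a configuration in which $Q_i$ contains $n_i$ of the points $x_1,\dots,x_n$ and $n'_i$ of the points $y_1,\dots,y_n$. Let $(M_{ij})$ be a matrix of non-negative integers with row sums $qn_i$ and column sums $qn_j'$. The number of permutations for which exactly $M_{ij}$ edges run from $Q_i$ to $Q_j$, for all $i,j$, is $\prod_i(qn_i)!\prod_j(qn'_j)!/\prod_{i,j}M_{ij}!$. Hence
\[
\mathcal Z_n(k)=\sum_{(M_{ij})}w^{2n}\,\frac{n!}{\prod n_i!}\,\frac{n!}{\prod n'_j!}\,\frac{\prod(qn_i)!\,\prod(qn'_j)!}{M!\,\prod M_{ij}!}\,\prod_{i,j}k_{ij}^{M_{ij}} .
\]
The sum runs over matrices with total $M$ whose row and column sums are divisible by $q$, and which vanish wherever $k_{ij}=0$.

Let $\mathcal P$ be the set of matrices $P\geq0$ with total sum $1$ which vanish wherever $k_{ij}=0$. For $P\in\mathcal P$ with row sums $\mu_i$ and column sums $\mu_j'$ put
\[
\Phi(P):=\sum_{P_{ij}>0}P_{ij}\log\frac{k_{ij}\,w^{2/q}(\mu_i\mu_j')^{1/q'}}{P_{ij}} .
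\]
This function is continuous on $\mathcal P$. By Stirling's formula, the term of $\mathcal Z_n(k)$ indexed by $(M_{ij})$ equals $\exp(M\Phi((M_{ij}/M))+O(\log M))$, uniformly. There are polynomially many terms. Moreover, every $P\in\mathcal P$ is a limit, as $n\to\infty$, of admissible matrices $(M_{ij}/M)$ with $M_{ij}\in q\mathbb Z$. Thus $M^{-1}\log\mathcal Z_n(k)\to\max_{\mathcal P}\Phi$.

Averaging $f$ and $g$ over the cubes does not increase their norms, so
\[
\|k\|=\max_{a,b}\sum_{i,j}k_{ij}\,w^{2/q}(a_ib_j)^{1/q'},
\]
where $a,b$ range over probability vectors. Jensen's inequality now gives $\Phi\leq\log\|k\|$. Conversely, take optimal $a,b$ and $P_{ij}=k_{ij}w^{2/q}(a_ib_j)^{1/q'}/\|k\|$. Then
\[
\Phi(P)=\log\|k\|+\frac1{q'}\sum_i\mu_i\log\frac{\mu_i}{a_i}+\frac1{q'}\sum_j\mu_j'\log\frac{\mu_j'}{b_j}\geq\log\|k\| .
\]

\emph{Step 2.} Let $k_l^-$ and $k_l^+$ be the step kernels given by the infimum and the supremum of $k$ on the half-open dyadic cubes of side $2^{-l}$. By Step~1, all limit points of $\mathcal Z_n(k)^{1/M}$ lie in $[\|k_l^-\|,\|k_l^+\|]$. If $k$ is lower semicontinuous, then $k_l^-\uparrow k$, and $\|k^-_l\|\uparrow\|k\|$ by monotone convergence. If $k$ is upper semicontinuous, then $k_l^+\downarrow k$. H\"older's inequality and dominated convergence then give $\|k_l^+\|\leq\|k\|+\|k_l^+-k\|_{L^q(\R^{2m})}\to\|k\|$.
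\end{proof}

\begin{proposition}\label{prop:transfer}
Let $k_0,k_1$ be lower semicontinuous kernels, let $k$ be an upper semicontinuous kernel, and let $t\in(0,1)$ be rational. If $Z_\pi(k)\geq Z_\pi(k_0)^{1-t}Z_\pi(k_1)^t$ for all $n$ and $\pi$, then $\|k\|\geq\|k_0\|^{1-t}\|k_1\|^t$.
\end{proposition}

\begin{proof}
For two kernels define $(k\otimes k')((x,x'),(y,y'))=k(x,y)k'(x',y')$. This operation preserves both kinds of semicontinuity, and
\[
Z_\pi(k\otimes k')=Z_\pi(k)Z_\pi(k'),\qquad\|k\otimes k'\|=\|k\|\,\|k'\| .
\]
The first identity is Fubini's theorem. The second is classical; see \cite[Lemma~2]{Be}. Indeed, product functions give $\geq$. For $\leq$, use $q'\leq q$ and Minkowski's integral inequality:
\[
\|(k\otimes k')g\|_{L^q}\leq\|k\|\,\bigl\|\|k'g\|_{L^{q'}_y}\bigr\|_{L^q_{x'}}\leq\|k\|\,\bigl\|\|k'g\|_{L^q_{x'}}\bigr\|_{L^{q'}_y}\leq\|k\|\,\|k'\|\,\|g\|_{L^{q'}} .
\]

Write $t=j/l$. The hypothesis says that $Z_\pi(k^{\otimes l})\geq Z_\pi(k_0^{\otimes(l-j)}\otimes k_1^{\otimes j})$. In this form it can be averaged over $\pi$, and Proposition~\ref{prop:graph} yields $\|k\|^l\geq\|k_0\|^{l-j}\|k_1\|^j$.
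\end{proof}

\section{The Brunn--Minkowski inequality for \texorpdfstring{$\lambda_q(\Omega)$}{lambda}}\label{sec:BM}

Fix $n$ and $\pi\in S_M$. For a compact set $C\subset\R^d$ and $s\in(0,\infty)^M$, let $Z_\pi(C;s)$ be the integral defining $Z_\pi$, with the kernel $p^C_{s_a}$ on the $a$-th edge. Then
\begin{equation}\label{eq:times}
Z_\pi(G^\eps_C)=\int_{[\eps,1/\eps]^M}Z_\pi(C;s)\,ds .
\end{equation}
By \eqref{eq:trotter} and dominated convergence,
\begin{equation}\label{eq:gauss}
Z_\pi(C;s)=\lim_{J\to\infty}\prod_{a=1}^M\Bigl(\frac{J}{4\pi s_a}\Bigr)^{dJ/2}\int_{C^N}\exp\Bigl(-\sum_{a=1}^M\frac J{4s_a}\sum_{i=1}^J|z_{a,i}-z_{a,i-1}|^2\Bigr)dz .
\end{equation}
Here $z_{a,0}=x_{v(a)}$ and $z_{a,J}=y_{v(\pi(a))}$. The variable $z$ collects the $N=2n+M(J-1)$ points $x_1,\dots,x_n$, $y_1,\dots,y_n$ and $z_{a,i}$, $0<i<J$.

\subsection{Symmetric convex sets}

The next lemma allows the body and all the variances to change at once. It is a variant of Saroglou's passage from \eqref{eq:vol} to log-concave measures~\cite{Sa}. With a single time variable, an inequality of this kind is the basis of~\cite{LLS}.

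\begin{lemma}\label{lem:gauss}
Let $\ell_1,\dots,\ell_L$ be linear forms on $(\R^d)^N$. For $\sigma\in\R^L$ put
\[
I(C,\sigma):=\int_{C^N}\exp\Bigl(-\sum_{b=1}^Le^{-2\sigma_b}\ell_b(z)^2\Bigr)dz .
\]
If $C_0,C_1\subset\R^d$ are origin-symmetric convex bodies and $C_t=C_0^{1-t}C_1^t$, then
\[
I(C_t,(1-t)\sigma^0+t\sigma^1)\geq I(C_0,\sigma^0)^{1-t}I(C_1,\sigma^1)^t\qquad\text{for all }\sigma^0,\sigma^1\in\R^L .
\]
\end{lemma}

\begin{proof}
For $\rho\in\R^L$ consider the origin-symmetric convex body
\[
P(C,\rho):=\{z\in C^N:\ |\ell_b(z)|\leq e^{\rho_b}\text{ for all }b\}.
\]
If $z\in P_0^{1-t}P_1^t$, then $\ell(z)\leq(\max_{P_0}\ell)^{1-t}(\max_{P_1}\ell)^t$ for every linear form $\ell$. Apply this to the forms $\pm\ell_b$ and $z\mapsto z_i\cdot\theta$, $\theta\in\Sph^{d-1}$. We obtain
\[
P(C_0,\rho^0)^{1-t}P(C_1,\rho^1)^t\subset P(C_t,(1-t)\rho^0+t\rho^1).
\]
Hence, by \eqref{eq:vol},
\begin{equation}\label{eq:slabs}
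|P(C_t,(1-t)\rho^0+t\rho^1)|\geq|P(C_0,\rho^0)|^{1-t}|P(C_1,\rho^1)|^t .
\end{equation}
The function $\gamma(r)=2\exp(2r-e^{2r})$ is log-concave, and $\int_r^\infty\gamma=\exp(-e^{2r})$. Therefore
\[
I(C,\sigma)=\int_{\R^L}|P(C,\rho)|\prod_{b=1}^L\gamma(\rho_b-\sigma_b)\,d\rho .
\]
The claim follows from \eqref{eq:slabs} and the Pr\'ekopa--Leindler inequality in $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Omega_t=\Omega_0^{1-t}\Omega_1^t$. With $c=\max|\log(h_{\Omega_1}/h_{\Omega_0})|$ we have $\Omega_{t'}\subset e^{c|t-t'|}\Omega_t$. So $\lambda_q(\Omega_t)$ is continuous in $t$, and we may assume in \eqref{eq:logBM} that $t$ is rational.

Let $0<\kappa<1$ and $C_i=\kappa\overline{\Omega_i}$ for $i=0,1$. Then $C_t=C_0^{1-t}C_1^t\subset\Omega_t$. The integral in \eqref{eq:gauss} has the form treated in Lemma~\ref{lem:gauss}, with each $\sigma_b$ equal to one of the numbers $\frac12\log s_a$. The logarithm of the prefactor is affine in these numbers. Thus
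\[
Z_\pi(C_t;s)\geq Z_\pi(C_0;s^0)^{1-t}Z_\pi(C_1;s^1)^t\qquad\text{if }s_a=(s_a^0)^{1-t}(s_a^1)^t\text{ for all }a .
\]
Now pass to the variables $\log s_a$ in \eqref{eq:times}. The domain of integration is again a cube and the Jacobian is log-affine. The Pr\'ekopa--Leindler inequality gives
\[
Z_\pi(G^\eps_{C_t})\geq Z_\pi(G^\eps_{C_0})^{1-t}Z_\pi(G^\eps_{C_1})^t\geq Z_\pi(G^\eps_{\kappa\Omega_0})^{1-t}Z_\pi(G^\eps_{\kappa\Omega_1})^t .
\]
This holds for all $n$ and $\pi$. By \eqref{eq:trunc} and Proposition~\ref{prop:transfer},
\[
\lambda_q(\Omega_t)^{-1}\geq\|G^\eps_{C_t}\|\geq\|G^\eps_{\kappa\Omega_0}\|^{1-t}\|G^\eps_{\kappa\Omega_1}\|^t .
\]
Letting $\eps\to0$ and then $\kappa\to1$ proves \eqref{eq:logBM}.

For \eqref{eq:BM}, put $R_i=\lambda_q(\Omega_i)^{-\alpha_q}$ and $U_i=R_i^{-1}\Omega_i$, so that $\lambda_q(U_i)=1$. Put also $R=(1-t)R_0+tR_1$ and $\tau=tR_1/R$. Then $(1-t)\Omega_0+t\Omega_1=R\,((1-\tau)U_0+\tau U_1)$, and \eqref{eq:BM} follows from
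\[
\lambda_q((1-\tau)U_0+\tau U_1)\leq\lambda_q(U_0^{1-\tau}U_1^\tau)\leq1 .
\]
If equality holds in \eqref{eq:BM}, the two sets in this display coincide by \eqref{eq:strict}. Then $(1-\tau)h_{U_0}+\tau h_{U_1}\leq h_{U_0}^{1-\tau}h_{U_1}^\tau$, which forces $U_0=U_1$. Conversely, dilates give equality by scaling.
\end{proof}

\subsection{Arbitrary open sets}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Let $U$ be a non-empty open set with $C:=\overline U\subset\Omega$. If $\Omega'=A\Omega$ with $A$ orthogonal, put $C'=AC$. If $\Omega'=\Omega^*$, let $C'$ be the centered closed ball of volume $|C|<|\Omega|$. In both cases $C_t:=(1-t)C+tC'$ is a compact subset of $(1-t)\Omega+t\Omega'$.

By \eqref{eq:gauss} we have $Z_\pi(C';s)\geq Z_\pi(C;s)$. In the first case this is an equality, and in the second it is the Brascamp--Lieb--Luttinger inequality. The integrand in \eqref{eq:gauss} is log-concave in $z$, so the Pr\'ekopa--Leindler inequality gives
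\[
Z_\pi(C_t;s)\geq Z_\pi(C;s)^{1-t}Z_\pi(C';s)^t\geq Z_\pi(C;s).
\]
Integrating in $s$ and averaging over $\pi$, we find $\mathcal Z_n(G^\eps_{C_t})\geq\mathcal Z_n(G^\eps_U)$. Proposition~\ref{prop:graph} yields
\[
\lambda_q((1-t)\Omega+t\Omega')^{-1}\geq\|G^\eps_{C_t}\|\geq\|G^\eps_U\| .
\]
The right side tends to $\lambda_q(U)^{-1}$ as $\eps\to0$. Finally, $\inf_U\lambda_q(U)=\lambda_q(\Omega)$ because $C_0^\infty(\Omega)$ is dense in $H^1_0(\Omega)$.
\end{proof}

\begin{remark}
For fixed $s$, the Pr\'ekopa--Leindler step in this proof applies to any two compact sets. Convexity and symmetry enter Theorem~\ref{thm:main} only because the two sets must be allowed different times on every edge.
\end{remark}

\section{A one-sided Hadamard formula for \texorpdfstring{$\lambda_q(\Omega)$}{lambda}}\label{sec:Had}

In \cite{FL} the set is enlarged and the derivative of $\lambda_q$ is computed. We shrink the set instead. Only an upper bound on $\lambda_q$ is then needed, and every ground state provides one.

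\begin{proposition}\label{prop:Had}
Let $2<q<2^*$ and let $\Omega$ be bounded and open with Lipschitz boundary. Let $\phi$ be a measurable function on $\partial\Omega$ lying between two positive constants. Let $\delta$ be a Lipschitz function on $\Omega$ which is comparable to $\dist(\cdot,\partial\Omega)$. Assume that, for almost every $x\in\partial\Omega$,
\[
\delta(y)=\frac{\nu(x)\cdot(x-y)}{\phi(x)}+o(|x-y|)\qquad\text{as }y\to x\text{ non-tangentially}.
\]
Then every ground state satisfies
\[
\limsup_{t\to0^+}\frac{\lambda_q(\{\delta>t\})-\lambda_q(\Omega)}t\leq\int_{\partial\Omega}\Bigl(\frac{\partial u_{q,\Omega}}{\partial\nu}\Bigr)^2\phi\,d\Haus^{d-1}.
\]
\end{proposition}

\begin{proof}
Write $u=u_{q,\Omega}$, $\lambda=\lambda_q(\Omega)$ and $a=|\partial_\nu u|$. Fix $0<\eta<1$ and $g\in C^1(\R^d)$, and set
\[
\zeta:=\min\bigl\{1,\ \eta^{-1}(\delta/t-1)_+\bigr\},\qquad w:=(1-\zeta)u+t\zeta g .
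\]
The function $u-w=\zeta(u-tg)$ belongs to $H^1_0(\{\delta>t\})$, and $w\in H^1_0(\Omega)$. Put $m=\int u^{q-1}w$. The equation for $u$ and H\"older's inequality give
\[
\|\nabla(u-w)\|_{L^2}^2=\lambda(1-2m)+\|\nabla w\|_{L^2}^2,\qquad\|u-w\|_{L^q}^2\geq(1-m)^2\geq1-2m .
\]
Since $m\to0$ as $t\to0$, it follows that
\begin{equation}\label{eq:trial}
\lambda_q(\{\delta>t\})\leq\lambda+(1+o(1))\|\nabla w\|_{L^2}^2 .
\end{equation}

Let $L$ be the Lipschitz constant of $\delta$. Almost everywhere,
\[
|\nabla w|\leq\begin{cases}|\nabla u|&\text{if }\delta\leq t,\\ |\nabla u|+L\eta^{-1}|g-u/t|+t|\nabla g|&\text{if }t<\delta<(1+\eta)t,\\ t|\nabla g|&\text{if }\delta\geq(1+\eta)t .\end{cases}
\]
The third region contributes $O(t^2)$ to $\|\nabla w\|^2_{L^2}$. For the other two, use a partition of unity subordinate to cylinders in which $\Omega$ lies above a Lipschitz graph with respect to a unit vector $e$. In such a cylinder write $y=x+t\sigma e$ with $x\in\partial\Omega$ and $\sigma>0$, and put $\tau=\sigma|\nu(x)\cdot e|/\phi(x)$. Then $dy=t\phi(x)\,d\tau\,d\Haus^{d-1}(x)$. For almost every $x$ and every $\tau$, as $t\to0$,
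\[
\delta(y)/t\to\tau,\qquad|\nabla u(y)|\to a(x),\qquad u(y)/t\to a(x)\phi(x)\tau .
\]
On $\{\delta<2t\}$ the variable $\tau$ is bounded, and $|\nabla u(y)|+u(y)/t$ is at most a constant times the non-tangential maximal function of $\nabla u$ at $x$. Dominated convergence gives
\[
\limsup_{t\to0^+}\frac{\|\nabla w\|_{L^2}^2}t\leq\int_{\partial\Omega}a^2\phi\,d\Haus^{d-1}+\eta\int_{\partial\Omega}\Bigl(a+La\phi+\frac L\eta|g-a\phi|\Bigr)^2\phi\,d\Haus^{d-1}.
\]
Insert this in \eqref{eq:trial}, let $g\to a\phi$ in $L^2(\partial\Omega)$, and then let $\eta\to0$.
\end{proof}

\section{Proof of Corollary~\ref{cor:convex} and Theorem~\ref{thm:iso}}\label{sec:proofs}

\subsection{Proof of Corollary~\ref{cor:convex}}

Let $h=h_\Omega$ and $u=u_{q,\Omega}$. By \eqref{eq:Poh},
\[
d\mu:=\alpha_q\lambda_q(\Omega)^{-1}(\partial_\nu u)^2h(\nu)\,d\Haus^{d-1}
\]
is a probability measure on $\partial\Omega$. We claim that
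\begin{equation}\label{eq:logMink}
\int_{\partial\Omega}\log\frac{h_K(\nu)}{h(\nu)}\,d\mu\geq\alpha_q\log\frac{\lambda_q(\Omega)}{\lambda_q(K)} .
\end{equation}
Dilating $K$ changes both sides by the same amount, so we may assume $h_K>h$. Put
\[
\psi:=h\log(h_K/h),\qquad\delta(y):=\min_{\theta\in\Sph^{d-1}}\frac{h(\theta)-y\cdot\theta}{\psi(\theta)} .
\]
At a boundary point with a unique normal $\nu$, the minimum is attained only at $\theta=\nu$. There $\delta$ is differentiable, with gradient $-\nu/\psi(\nu)$. Thus Proposition~\ref{prop:Had} applies with $\phi=\psi(\nu)$.

For small $t$ the set $U_t=\{\delta>t\}$ is symmetric convex, and $h_{U_t}\leq h-t\psi\leq h^{1+t}h_K^{-t}$. Hence $U_t^{1/(1+t)}K^{t/(1+t)}\subset\Omega$, and \eqref{eq:logBM} gives
\[
\lambda_q(U_t)\geq\lambda_q(\Omega)\bigl(\lambda_q(\Omega)/\lambda_q(K)\bigr)^t .
\]
Together with Proposition~\ref{prop:Had} this proves \eqref{eq:logMink}. Jensen's inequality then gives \eqref{eq:Mink}.

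For dilates, equality in \eqref{eq:Mink} is \eqref{eq:Poh}. Conversely, assume equality and dilate $K$ so that $\lambda_q(K)=\lambda_q(\Omega)$. Equality in Jensen's inequality gives $h_K(\nu)=h(\nu)$ $\mu$-almost everywhere. By Aleksandrov's theorem, almost every point of $\partial\Omega$ is touched by an interior ball, so $\partial_\nu u\neq0$ almost everywhere by Hopf's lemma. Thus $h_K(\nu(x))=x\cdot\nu(x)$ for almost every $x\in\partial\Omega$. If $y\notin\overline\Omega$, then $y\cdot\nu(x)>x\cdot\nu(x)$ on a part of $\partial\Omega$ of positive measure, so $y\notin K$. Hence $K\subset\Omega$, and $K=\Omega$ by \eqref{eq:strict}.\qed

\subsection{Proof of Theorem~\ref{thm:iso}}

Suppose first that $q$ is an integer. Let $U_t=\{x\in\Omega:\dist(x,\partial\Omega)>t\}$ with $t$ small, and put $\tau=t/(t+r(U_t))$. Then
\[
\Omega\supset U_t+tB=\bigl(1+t/r(U_t)\bigr)\bigl((1-\tau)U_t+\tau U_t^*\bigr).
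\]
Since $r(U_t)\leq r(\Omega)$, Theorem~\ref{thm:open} gives
\[
\lambda_q(U_t)\geq\bigl(1+t/r(\Omega)\bigr)^{1/\alpha_q}\lambda_q(\Omega).
\]
The boundary has a tangent plane almost everywhere, so Proposition~\ref{prop:Had} applies with $\delta=\dist(\cdot,\partial\Omega)$ and $\phi=1$. This yields the first inequality in \eqref{eq:iso}.

If $d=2$, then $\alpha_q=q/4$. For every real $q>2$, the first inequality in \eqref{eq:iso} is then the case $f(s)=\lambda_q(\Omega)s^{q-1}$ of the following result, which is proved in the next two subsections.

\begin{proposition}\label{prop:plane}
Let $\Omega\subset\R^2$ be bounded and open with Lipschitz boundary. Let $f\colon[0,\infty)\to[0,\infty)$ be continuous and put $F(s)=\int_0^sf$. If $0\leq u\in H^1_0(\Omega)\cap L^\infty(\Omega)$ solves $-\Delta u=f(u)$, then
\[
\int_{\partial\Omega}(\partial_\nu u)^2\,d\Haus^1\geq\frac4{r(\Omega)}\int_\Omega F(u)\,dx .
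\]
\end{proposition}

By \eqref{eq:Poh}, the last member of \eqref{eq:iso} equals $\lambda_q(\Omega^*)/(\alpha_qr(\Omega))$. So the second inequality is the Faber--Krahn inequality $\lambda_q(\Omega)\geq\lambda_q(\Omega^*)$, and all three members agree for balls.

Suppose the two integrals are equal. Then $\lambda_q(\Omega)=\lambda_q(\Omega^*)$. Hence the rearrangement $u^*$ of $u=u_{q,\Omega}$ is a ground state of $\Omega^*$ with the same Dirichlet integral as $u$. By the radial equation, $\nabla u^*\neq0$ in $\Omega^*\setminus\{0\}$. In this situation $u$ is a translate of $u^*$, by the theorem of Brothers and Ziemer~\cite{BZ}. So $\Omega$ contains a ball of volume $|\Omega|$ and, being open, equals it.\qed

\subsection{Smooth planar sets}

We prove Proposition~\ref{prop:plane} first for approximate solutions on smooth sets.

\begin{lemma}\label{lem:plane}
Let $D\subset\rho B\subset\R^2$ be open with smooth boundary, and let $f$ be as above. Let $0\leq v\in C^1(\overline D)$ vanish on $\partial D$ and satisfy $\Delta v\in L^\infty(D)$. Then
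\[
\int_{\partial D}|\nabla v|^2\bigl(x\cdot\nu-r(D)\bigr)\,d\Haus^1\leq4E,\qquad E:=\rho\,\|\Delta v+f(v)\|_{L^2(D)}\|\nabla v\|_{L^2(D)} .
\]
\end{lemma}

\begin{proof}
Extend $v$ by zero and fix $e\in\Sph^1$. Let $v^t$ and $D^t$ be the continuous Steiner symmetrizations in direction $e$. We use the following facts from Brock~\cite{Br}.

Suppose a line parallel to $e$ meets $D$ in finitely many intervals with disjoint closures. Until two of them touch, each interval is translated so that the $e$-coordinate $m$ of its midpoint becomes $m\exp(-t)$. The function $v^t$ is non-negative, vanishes almost everywhere outside $D^t\subset\rho B$, and is equimeasurable with $v$. For $p=2$ and $p=\infty$,
\[
\|\nabla v^t\|_{L^p}\leq\|\nabla v\|_{L^p},\qquad\|v^t-v\|_{L^p}\leq t\rho\|\nabla v\|_{L^p}.
\]

\emph{Step 1.} Put $w=v^t-v$. By Sard's theorem, almost every line parallel to $e$ is nowhere tangent to $\partial D$. In particular $|D^t\setminus D|\to0$ as $t\to0$. Since $w=O(t)$ uniformly, equimeasurability gives
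\[
\int_Df(v)w=\int_D\bigl(F(v^t)-F(v)\bigr)+o(t)=-\int_{D^t\setminus D}F(v^t)+o(t)=o(t).
\]
Expand $\|\nabla v^t\|_{L^2}^2\leq\|\nabla v\|_{L^2}^2$ and integrate by parts in $D$. This yields
\begin{equation}\label{eq:css}
\int_{\R^2}|\nabla w|^2-2\int_{\partial D}|\nabla v|\,v^t\,d\Haus^1\leq2\int_D(\Delta v)w\leq2tE+o(t).
\end{equation}
Let $T=\rho+1$. In normal coordinates, the left side of \eqref{eq:css} is at least $\int_{\partial D}J_t\,d\Haus^1-O(t^2)$, where
\[
J_t(x):=\int_{-Tt}^{Tt}|\partial_sw(x+s\nu)|^2\,ds-2|\nabla v(x)|\,v^t(x).
\]
The functions $J_t/t$ are bounded from below, uniformly in $x$ and $t$.

\emph{Step 2.} Call $x\in\partial D$ \emph{good} if the line $x+\R e$ is nowhere tangent to $\partial D$. For almost every $e$ the set $\{\nu\cdot e=0\}$ is null in $\partial D$, and then almost every $x$ is good. Fix such an $e$ and a good $x$. Let $\ell(x,e)$ be the length of the component of $D\cap(x+\R e)$ which ends at $x$.

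Near $x$ and for small $t$, the boundary of $D^t$ moves smoothly. Its initial normal velocity at $x$ is
\[
V_e(x)=-(x\cdot e)(\nu\cdot e)+\tfrac12\ell(x,e)|\nu\cdot e|,\qquad|V_e(x)|\leq\rho .
\]
Take $V\in(V_e(x),T)$ with $V\neq0$. For small $t$ we have $v^t(x+s\nu)=0$ when $tV\leq s\leq tT$. If $V>0$, then $w(x+s\nu)$ passes from $v^t(x)$ to $0$ on $[0,tV]$, so
\[
J_t(x)\geq\frac{v^t(x)^2}{tV}-2|\nabla v(x)|\,v^t(x)\geq-tV|\nabla v(x)|^2 .
\]
If $V<0$, then $v^t(x)=0$ and $w=-v$ for $s\in[tV,0]$, so $J_t(x)\geq-tV|\nabla v(x)|^2-o(t)$. Thus $\liminf_{t\to0}J_t(x)/t\geq-V_e(x)|\nabla v(x)|^2$. By Fatou's lemma and \eqref{eq:css},
\begin{equation}\label{eq:onedir}
-\int_{\partial D}|\nabla v|^2V_e\,d\Haus^1\leq2E .
\end{equation}

\emph{Step 3.} We average over $e$. Fix $x$, and write $\ell(\vartheta)$ for the length of the chord which makes the angle $\vartheta$ with $-\nu(x)$. Polar coordinates at $x$ show that $\frac12\int_{-\pi/2}^{\pi/2}\ell^2\,d\vartheta\leq|D|$. By the Cauchy--Schwarz inequality,
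\[
\frac1\pi\int_{\Sph^1}V_e(x)\,de=-x\cdot\nu+\frac1\pi\int_{-\pi/2}^{\pi/2}\ell(\vartheta)\cos\vartheta\,d\vartheta\leq-x\cdot\nu+\sqrt{|D|/\pi} .
\]
Integrating \eqref{eq:onedir} against $\pi^{-1}de$ completes the proof.
\end{proof}

\subsection{Passage to Lipschitz sets}

To prove Proposition~\ref{prop:plane} we use the approximation scheme of \cite[Section~6.3]{FL}. By \cite[Theorem~1.12]{Ve} there are smooth sets $D_j\Subset\Omega$, $D_j\uparrow\Omega$, with uniform Lipschitz character, and homeomorphisms $\partial\Omega\to\partial D_j$ converging to the identity uniformly and non-tangentially. Under these maps the normals and the surface elements converge boundedly and almost everywhere.

Let $v_j\in H^1_0(D_j)$ solve $-\Delta v_j=f(u)$. Then $0\leq v_j\in C^1(\overline{D_j})$ and $\|\nabla v_j\|_{L^2}\leq\|\nabla u\|_{L^2}$. The difference $h_j=u-v_j$ is harmonic in $D_j$ and equals $u$ on $\partial D_j$. So $\|h_j\|_{L^\infty(D_j)}\to0$, and therefore $\|\Delta v_j+f(v_j)\|_{L^2(D_j)}\to0$.

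The Rellich estimate for harmonic functions~\cite{JK,Ve} holds with a constant depending only on the Lipschitz character:
\[
\|\nabla h_j\|_{L^2(\partial D_j)}\leq C\bigl(\|\nabla_{\mathrm{tan}}u\|_{L^2(\partial D_j)}+\|u\|_{L^2(\partial D_j)}\bigr).
\]
The right side tends to zero by Section~\ref{sec:normal} and dominated convergence, because the boundary limit of $\nabla u$ is normal. Using dominated convergence once more,
\[
\int_{\partial D_j}|\nabla v_j|^2\bigl(x\cdot\nu-r(D_j)\bigr)\,d\Haus^1\to\int_{\partial\Omega}(\partial_\nu u)^2\bigl(x\cdot\nu-r(\Omega)\bigr)\,d\Haus^1 .
\]
By Lemma~\ref{lem:plane} the limit is non-positive. In view of \eqref{eq:Poh}, this is the assertion of Proposition~\ref{prop:plane}.\qed

\begin{thebibliography}{99}

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta and P.-D. Thizy, \emph{Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains}, arXiv:2612.01713.

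\bibitem{Be} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. \textbf{102} (1975), 159--182.

\bibitem{Bo} C. Borell, \emph{Greenian potentials and concavity}, Math. Ann. \textbf{272} (1985), 155--160.

\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang and G. Zhang, \emph{The log-Brunn--Minkowski inequality}, Adv. Math. \textbf{231} (2012), 1974--1997.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem{BLL} H. J. Brascamp, E. H. Lieb and J. M. Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. \textbf{17} (1974), 227--237.

\bibitem{Br} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. \textbf{110} (2000), 157--204.

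\bibitem{BZ} J. E. Brothers and W. P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. \textbf{384} (1988), 153--179.

\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong and Y. Zhou, \emph{Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains}, arXiv:2611.39692.

\bibitem{Co} A. Colesanti, \emph{Brunn--Minkowski inequalities for variational functionals and related problems}, Adv. Math. \textbf{194} (2005), 105--140.

\bibitem{FL} R. L. Frank and S. Larson, \emph{An inequality for the normal derivative of the Lane--Emden ground state}, arXiv preprint (2022).

\bibitem{GSV} A. Galanis, D. \v Stefankovi\v c and E. Vigoda, \emph{Inapproximability for antiferromagnetic spin systems in the tree nonuniqueness region}, J. ACM \textbf{62} (2015), Art.~50.

\bibitem{JK} D. S. Jerison and C. E. Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. \textbf{4} (1981), 203--207.

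\bibitem{Lin} C.-S. Lin, \emph{Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$}, Manuscripta Math. \textbf{84} (1994), 13--19.

\bibitem{Lip} L. N. Lipatov, \emph{Divergence of the perturbation-theory series and the quasi-classical theory}, Sov. Phys. JETP \textbf{45} (1977), 216--223.

\bibitem{LLS} Y. Liu, X. Lu and Q. Sun, \emph{A unified approach to logarithmic Brunn--Minkowski inequalities and logarithmic Minkowski problems for geometric functionals}, arXiv:2611.33043.

\bibitem{OAI} OpenAI, \emph{The logarithmic Brunn--Minkowski conjecture}, preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem{Sa} C. Saroglou, \emph{More on logarithmic sums of convex bodies}, Mathematika \textbf{62} (2016), 818--841.

\bibitem{Ve} G. Verchota, \emph{Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains}, J. Funct. Anal. \textbf{59} (1984), 572--611.

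\end{thebibliography}

\end{document}
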